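\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\TRO}{\mathrm{TRO}}
\newcommand{\JCs}{$JC^*$}
\newcommand{\JWs}{$JW^*$}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title{Operator space structures of arbitrary \JCs-triples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47L25; 17C65; 46L70}
\keywords{Cartan factor; $JC$-operator space; operator space ideal; triple envelope; unique extension property; universal TRO}

\begin{abstract}
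We prove that every completely contractive triple homomorphism on a concrete \JCs-triple extends to a homomorphism of the TRO it generates. Consequently the $JC$-operator space structures of any \JCs-triple correspond bijectively to the operator space ideals of its universal TRO, and \v{S}ilov boundaries always vanish. This answers a question of Bunce, Feely and Timoney. We then obtain sharp quantitative forms. For $r\ge2$, the norms of $r\times r$ matrices distinguish all ideals of the universal TRO precisely when the triple has no Hilbert space quotient of dimension greater than $r$ and no spin factor quotient of finite even dimension greater than $2r^2$. We also determine the completely bounded norm of every triple homomorphism, and the best constant below which it must be completely contractive.
\end{abstract}
\maketitle

\section{Introduction}

A norm closed space of Hilbert space operators is a TRO (\emph{ternary ring of operators}) if it is stable under the product $ab^*c$. It is a concrete \emph{\JCs-triple} if it is stable under $\{a,b,c\}=(ab^*c+cb^*a)/2$. The norm determines the second product, but it takes matrix norms to determine the first. A single \JCs-triple $E$ may therefore have many concrete realisations that are not completely isometric. The operator space structures they induce are called the \emph{$JC$-operator space structures} of $E$.

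Following work of Neal, Ricard and Russo \cite{NR1,NR2,NRR} on Cartan factors, Bunce, Feely and Timoney \cite{BFT} introduced the universal TRO, $T^*(E)$, in order to classify these structures. They showed that each has the form $E_\I$, the structure inherited from $T^*(E)/\I$, for an ideal $\I$ meeting $E$ trivially. Such ideals are called \emph{operator space ideals}. They proved that $\I\mapsto E_\I$ is a bijection when $E$ is a non-Hilbertian Cartan factor \cite[Theorem 6.8]{BFT}. They also asked whether there is any \JCs-triple with operator space ideals $\I\subsetneq\J$ and $E_\I=E_\J$, that is, any $JC$-operator space with non-zero \v{S}ilov boundary.

Bunce and Timoney later dealt with Hilbert spaces \cite{BTH} and with universally reversible \JCs-triples \cite{BTU}, obtaining a correspondence with ideals and identifying the triple envelopes in both cases. The universally reversible triples are those having no Hilbert space quotient of dimension at least $3$ and no spin factor quotient of dimension at least $5$. These results do not reach a triple such as $C([0,1],\ell_2^3)$.

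Our first aim is to remove all restrictions on $E$. We show that a completely contractive triple homomorphism on a concrete \JCs-triple is always the restriction of a TRO homomorphism (Theorem~\ref{extension}). It follows that $\I\mapsto E_\I$ is an order reversing bijection for every \JCs-triple (Theorem~\ref{bijection}). It also follows that the TRO generated by a concrete \JCs-triple is its triple envelope (Corollary~\ref{envelope}), so the question above has a negative answer. This part of the paper uses no structure theory. It proceeds through the unique extension property of Arveson \cite{Arv}, in the rectangular form studied by Fuller, Hartz and Lupini \cite{FHL}.

Our second aim is to find exactly how much of the operator space structure is needed to recover an ideal. For $r\geq2$, we show that the quotient seminorms on $M_r(E)$ distinguish all ideals of $T^*(E)$ if and only if no quotient of $E$ is a Hilbert space of dimension greater than $r$ or a spin factor of finite even dimension greater than $2r^2$ (Theorem~\ref{level}). We also determine the completely bounded norm of an arbitrary triple homomorphism (Theorem~\ref{formula}). From this we obtain the largest constant $\kappa(E)$ such that domination of quotient seminorms, with a constant less than $\kappa(E)$, forces inclusion of ideals (Theorem~\ref{gap}). These results use the reversibility theorem of \cite{BTU}.

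After the preliminaries of \S\ref{background}, we prove the extension theorem in \S\ref{dilations}. In \S\ref{reversibility} we reduce the calculation of matrix norms to Cartan factors, which are treated in \S\ref{cartan}. The conclusions for operator space structures are drawn in \S\ref{structures}.

\section{Background}\label{background}

We refer to \cite{BLM,Paulsen} for operator spaces and to \cite[\S2]{BFT} and \cite[\S2]{BTU} for the facts about triples recalled here. Ideals are norm closed. A \emph{quotient} of a \JCs-triple is its image under a triple homomorphism. Triple homomorphisms are contractive with closed range, and the triple isomorphisms are the surjective linear isometries. TRO homomorphisms are completely contractive, and are completely isometric when injective.

The TRO generated by a set $E$ of operators, $\TRO(E)$, is the closed linear span of the \emph{words} $x_1x_2^*x_3\cdots x_{2n}^*x_{2n+1}$ with $x_i\in E$. Sets $E$ and $F$ are \emph{orthogonal} if $x^*y=xy^*=0$ for all $x\in E$ and $y\in F$. In that case $\TRO(E)$ and $\TRO(F)$ are orthogonal, and their sum is an $\ell_\infty$ sum at every matrix level.

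The universal TRO of a \JCs-triple $E$ is generated by the range of an injective triple homomorphism $\alpha_E\colon E\to T^*(E)$. Every triple homomorphism $\pi$ from $E$ into a TRO equals $\tilde\pi\circ\alpha_E$ for a unique TRO homomorphism $\tilde\pi$ \cite[Corollary 3.2]{BFT}. For an ideal $\I$ of $T^*(E)$ we put
\[
\pi_\I\colon E\to T^*(E)/\I,\qquad \pi_\I(x)=\alpha_E(x)+\I .
\]
The operator space ideals are those for which $\pi_\I$ is injective, and then $E_\I$ denotes $E$ with the matrix norms induced by $\pi_\I$. Every $JC$-operator space structure on $E$ arises in this way \cite[Proposition 6.2]{BFT}.

Linear maps are applied to matrices entrywise, and rectangular matrices are regarded as square by adding zeros. We write $\theta_n$ for the map induced by $\theta$ on $n\times n$ matrices, and call $\theta$ \emph{$n$-contractive} if $\|\theta_n\|\le1$. For triple homomorphisms $\pi,\rho$ from $E$ into TROs, let $c(\pi,\rho)$ be the least constant $c$ such that
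\[
\|\rho(X)\|\le c\,\|\pi(X)\|\quad\text{for all matrices $X$ over $E$},
\]
or $\infty$ if there is none. If $\pi$ is injective, then $c(\pi,\rho)=\|\rho\circ\pi^{-1}\|_{cb}$. Note that $\|\pi(X)\|=\|\pi_\I(X)\|$ when $\I=\ker\tilde\pi$.

We need the following form of Wittstock's extension and factorisation theorems.

\begin{lemma}[{\cite[Theorems 8.2 and 8.4]{Paulsen}}]\label{wittstock}
Let $\phi$ be a complete contraction from a subspace of a unital $C^*$-algebra $A$ into $\B(H,K)$. Then there are a $*$-homomorphism $\rho\colon A\to\B(L)$ and contractions $V\colon H\to L$, $W\colon K\to L$ such that $\phi(x)=W^*\rho(x)V$ on the domain of $\phi$.
\end{lemma}

A \JWs-triple is a \JCs-triple with a predual. We call weak*-continuous maps \emph{normal}. Normal triple homomorphisms between \JWs-triples have weak*-closed range. A \JWs-triple is the sum of any weak*-closed ideal $J$ and its orthogonal complement $J^\perp$, which is also a weak*-closed ideal. It is a \emph{factor} if it has no non-trivial weak*-closed ideal. The next statement is the case of \cite[Proposition 3.13]{BTU} that concerns factors.

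\begin{lemma}\label{reversible}
Let $C$ be a \JWs-triple factor which is neither a Hilbert space nor a spin factor, and let $\pi\colon C\to\B(H)$ be a normal triple homomorphism. Then $\pi(C)$ is reversible: for all $a_1,\dots,a_{2n+1}\in\pi(C)$,
\[
a_1a_2^*\cdots a_{2n}^*a_{2n+1}+a_{2n+1}a_{2n}^*\cdots a_2^*a_1\in\pi(C).
\]
\end{lemma}

We say that a non-zero triple homomorphism $\theta\colon E\to\B(H,K)$ is \emph{irreducible} if $\TRO(\theta(E))$ is weak*-dense in $\B(H,K)$. If $T$ is a non-zero TRO and $X\in M_n(T)$, then
\begin{equation}\label{irreps}
\|X\|=\sup\{\|\sigma(X)\|:\sigma\text{ an irreducible TRO homomorphism on }T\}.
\end{equation}
This is seen by restricting to $T$ the irreducible representations of its linking $C^*$-algebra.

\section{Dilations}\label{dilations}

For Jordan $*$-homomorphisms of \JCs-algebras, the extension theorem below follows from the familiar multiplicative domain argument. A triple homomorphism $\theta$ preserves only odd powers. These control a dilation of $\theta(x)$ on the support of $\theta(x)$, but not on its kernel. The point of the following lemma is that this partial information can be written as a sesquilinear identity, and so can be polarised.

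\begin{lemma}\label{polarise}
Let $\rho\colon E\to\B(L)$ and $\theta\colon E\to\B(H,K)$ be triple homomorphisms on a \JCs-triple $E$. Suppose that $\theta(x)=W^*\rho(x)V$ for all $x\in E$, where $V\colon H\to L$ and $W\colon K\to L$ are contractions. Let $P$ and $Q$ be the projections onto the closed linear spans of $\theta(E)H$ and $\theta(E)^*K$, respectively. Then
\begin{equation}\label{intertwine}
\rho(x)VQ=W\theta(x),\qquad \rho(x)^*WP=V\theta(x)^*\qquad(x\in E).
\end{equation}
\end{lemma}

\begin{proof}
Fix a non-zero $x\in E$. Put $a=\rho(x)$ and $b=\theta(x)$, with polar decompositions $a=u|a|$ and $b=v|b|$. Since $\rho$ and $\theta$ preserve odd powers,
\[
W^*u\,g(|a|)V=v\,g(|b|)
\]
for every odd polynomial $g$. By uniform approximation this holds for all continuous $g$ on $[0,\|x\|]$ with $g(0)=0$. By bounded convergence it then holds for the indicator function of any interval $(s,t]$ with $s\ge0$.

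Partition $(0,\|x\|]$ into finitely many such intervals $\Delta_j$. Let $p_j$ and $q_j$ be the corresponding spectral projections of $|a|$ and $|b|$, so that $W^*up_jV=vq_j$. For $\xi\in q_jH$,
\[
\|\xi\|=\|v\xi\|=\|W^*up_jV\xi\|\le\|p_jV\xi\|\le\|V\xi\|\le\|\xi\|,
\]
and hence $p_jV\xi=V\xi$. The vectors $uV\xi$ and $Wv\xi$ have norm at most $\|\xi\|$ and inner product $\langle W^*up_jV\xi,v\xi\rangle=\|\xi\|^2$, so they are equal. Thus
\[
p_jVq_j=Vq_j,\qquad uVq_j=Wvq_j .
\]
Choose $t_j\in\Delta_j$ and put $q=\sum_jq_j=v^*v$. We obtain
\[
u\Big(\sum_jt_jp_j\Big)Vq=\sum_jt_j\,uVq_j=Wv\sum_jt_jq_j .
\]
Letting the mesh of the partition tend to zero gives $aVq=Wb$. Since $qb^*=b^*$, we have $aVb^*=Wbb^*$. The same argument for $a^*$ and $b^*$, with $V$ and $W$ interchanged, gives $a^*Wb=Vb^*b$.

We have shown that the identities
\[
\rho(x)V\theta(y)^*=W\theta(x)\theta(y)^*,\qquad
\rho(x)^*W\theta(y)=V\theta(x)^*\theta(y)
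\]
hold when $x=y$. Both are sesquilinear in $(x,y)$, so by polarisation they hold for all $x,y\in E$. As $\theta(x)=P\theta(x)=\theta(x)Q$, this proves \eqref{intertwine}.
\end{proof}

\begin{theorem}\label{extension}
Let $E$ be a \JCs-subtriple of a $C^*$-algebra and let $\theta\colon E\to\B(H,K)$ be a completely contractive triple homomorphism.
\begin{enumerate}[(a)]
\item $\theta$ extends uniquely to a TRO homomorphism $\hat\theta$ on $\TRO(E)$.
\item If $\theta(E)^*K$ spans a dense subspace of $H$, then $\hat\theta$ is the only complete contraction from $\TRO(E)$ to $\B(H,K)$ that extends $\theta$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{wittstock}, $\theta$ has completely contractive extensions to $\TRO(E)$, and any such extension has the form $\phi=W^*\rho(\cdot)V$. Apply Lemma~\ref{polarise} to $\rho|_E$ and $\theta$.

Let $t=x_1x_2^*\cdots x_{2n+1}$ be a word in $E$. Use the two identities \eqref{intertwine} alternately, starting from the right, together with $P\theta(x)=\theta(x)$ and $Q\theta(x)^*=\theta(x)^*$. This gives
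\[
\rho(t)VQ=W\theta(x_1)\theta(x_2)^*\cdots\theta(x_{2n+1}).
\]
Moreover $W^*W\theta(x_1)=W^*\rho(x_1)VQ=\theta(x_1)$. Therefore
\[
\phi(t)Q=\theta(x_1)\theta(x_2)^*\cdots\theta(x_{2n+1}).
\]
The bounded linear map $\hat\theta=\phi(\cdot)Q$ thus extends $\theta$ and preserves ternary products of words, so it is a TRO homomorphism. It is the only one extending $\theta$, since $E$ generates $\TRO(E)$. In case (b) we have $Q=1$, whence $\phi=\hat\theta$.
\end{proof}

In the terminology of \cite{FHL}, part (b) shows that every non-degenerate representation of $\TRO(E)$ has the unique extension property relative to $E$. In particular, every irreducible representation is a boundary representation.

\section{Reversibility}\label{reversibility}

If $E$ is a \JCs-subtriple of a $C^*$-algebra $A$, we identify $E^{**}$ with the weak*-closure of $E$ in $A^{**}$. This is a \JWs-subtriple, and $M_n(E^{**})=M_n(E)^{**}$ isometrically. Subspaces of $E^{**}$ will carry this operator space structure.

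\begin{proposition}\label{support}
Let $\theta\colon E\to\B(H,K)$ be an irreducible triple homomorphism on a $JC$-operator space. Let $\bar\theta$ be its normal extension to $E^{**}$, let $C=(\ker\bar\theta)^\perp$, and let $\theta_C=\bar\theta|_C$. Then $C$ is a factor, $\theta_C$ is injective and irreducible, and
\[
\|\theta_n\|=\|(\theta_C)_n\|\qquad(n\ge1).
\]
If $C$ is reflexive, then it is a quotient of $E$.
\end{proposition}

\begin{proof}
Goldstine's theorem gives $\|\theta_n\|=\|\bar\theta_n\|$. The projection of $E^{**}$ onto $C$ along $\ker\bar\theta$ is completely contractive, because the two summands are orthogonal. This proves the norm equality. Clearly $\theta_C$ is injective and irreducible.

Suppose $C=C_1+C_2$ is an orthogonal sum of weak*-closed ideals. The weak*-closures of $\TRO(\bar\theta(C_1))$ and $\TRO(\bar\theta(C_2))$ are then orthogonal ideals of the factor $\B(H,K)$, so one of them is zero. Thus $C$ is a factor.

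Finally, the projection onto $C$ restricts to a triple homomorphism $E\to C$ whose range is norm closed and weak*-dense. It is surjective if $C$ is reflexive.
\end{proof}

The next proof adapts the use of an involution and its invariant ideals in \cite[\S4]{BFT}, a method which goes back to Hanche-Olsen \cite{HO}.

\begin{proposition}\label{dichotomy}
Let $C$ be a weak*-closed subtriple of $\B(L)$ which is a factor, but is neither a Hilbert space nor a spin factor. Let $\theta\colon C\to\B(H,K)$ be a normal, injective and irreducible triple homomorphism. Then either $\theta$ is completely contractive, or there is a TRO isomorphism $\psi$ of $\B(K,H)$ onto $C$ such that $\theta\circ\psi$ is a transposition.
\end{proposition}

\begin{proof}
Fix transpositions, and put
\[
\pi(x)=x\oplus\theta(x)\oplus x^t\oplus\theta(x)^t\qquad(x\in C).
\]
Let $M$ be the weak*-closure of $\TRO(\pi(C))$. The map
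\[
\Psi(a\oplus b\oplus c\oplus d)=c^t\oplus d^t\oplus a^t\oplus b^t
\]
is a normal TRO antiautomorphism of $M$ of order $2$ which fixes $\pi(C)$ pointwise. Since $\pi(C)$ is weak*-closed, Lemma~\ref{reversible} gives
\begin{equation}\label{symmetrise}
w+\Psi(w)\in\pi(C)\qquad(w\in M).
\end{equation}

Let $q_1$ and $q_2$ be the first two coordinate maps on $M$, and put $J=(\ker q_2)^\perp$. By irreducibility, $q_2$ maps $J$ isomorphically onto $\B(H,K)$. Hence $J$ is a minimal weak*-closed ideal, and $q_1|_J$ is either injective or zero. Write $x_J$ for the component of $\pi(x)$ in $J$, so that $q_2(x_J)=\theta(x)$.

Suppose $q_1|_J$ is injective. Since $q_1(J)$ is orthogonal to $q_1(J^\perp)$, every matrix $X$ over $C$ satisfies
\[
\|X\|=\|q_1\pi(X)\|\ge\|q_1(X_J)\|=\|X_J\|=\|\theta(X)\| .
\]

Suppose instead that $q_1(J)=\{0\}$. Then $J\cap\pi(C)=\{0\}$. If $\Psi(J)=J$, then $\Psi$ also preserves $J^\perp$ and so fixes each $x_J$. By \eqref{symmetrise} this would give $x_J\in J\cap\pi(C)$ for all $x$, and hence $\theta=0$. Therefore $\Psi(J)\neq J$, and these two minimal ideals are orthogonal. Now
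\[
\pi(C)\cap(J+\Psi(J))=\{w+\Psi(w):w\in J\}
\]
is a non-zero weak*-closed ideal of the factor $\pi(C)$, so it equals $\pi(C)$. It follows that $\theta$ is surjective and that
\[
\theta^{-1}=q_1\circ\Psi\circ(q_2|_J)^{-1},
\]
which is a TRO antihomomorphism. Put $\psi(b)=\theta^{-1}(b^t)$.
\end{proof}

\section{Cartan factors}\label{cartan}

Propositions~\ref{support} and \ref{dichotomy} leave three kinds of factor to consider. For each we compute the constants $c(\pi,\rho)$ and find the size of the matrices needed to distinguish representations. Throughout this section $\pi$ and $\rho$ denote non-zero triple homomorphisms into TROs.

\subsection*{Hilbert spaces}

For $\xi$ in a Hilbert space $H$, let $c(\xi)\omega=\xi\wedge\omega$ be the creation operator on the antisymmetric Fock space $\Lambda H=\bigoplus_k\Lambda^kH$. For $1\le k\le\dim H$, restriction gives a triple homomorphism
\[
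\gamma_k\colon H\to\B(\Lambda^{k-1}H,\Lambda^kH),\qquad
\gamma_k(\xi)=c(\xi)|_{\Lambda^{k-1}H}.
\]
We write $\|X\|_k=\|\gamma_k(X)\|$ for a matrix $X$ over $H$.

Suppose first that $H$ has a finite orthonormal basis $e_1,\dots,e_n$. Put $c_i=c(e_i)$, and let $e_A$, for $A\subseteq\{1,\dots,n\}$, be the usual basis of $\Lambda H$. On $\Lambda^kH$ we have
\[
\sum_ic_ic_i^*=k,\qquad \sum_ic_i^*c_i=n-k .
\]
By \cite[Theorem 5.1]{BFT}, after transposing from annihilation to creation operators,
\[
T^*(H)=\bigoplus_{k=1}^n\B(\Lambda^{k-1}H,\Lambda^kH),\qquad \alpha_H=\bigoplus_{k=1}^n\gamma_k .
\]
The \emph{type} of $\pi$ is the set $S\subseteq\{1,\dots,n\}$ indexing the summands on which $\tilde\pi$ is non-zero. Thus $\|\pi(X)\|=\max_{k\in S}\|X\|_k$.

The spaces $\gamma_k(H)$ are the spaces $H_n^k$ of Neal and Russo, who compared them with row and column space in \cite{NR2}. We need to compare arbitrary types.

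\begin{proposition}\label{finiteH}
Let $\dim H=n<\infty$ and let $\pi,\rho$ have types $S,S'$. Then
\[
c(\pi,\rho)^2=\max_{l\in S'}\min_{k\in S}d(k,l),\quad\text{where}\quad
d(k,l)=\max\Big\{\frac lk,\frac{n+1-l}{n+1-k}\Big\}.
\]
\end{proposition}

\begin{proof}
The anticommutation relations give
\[
\sum_ic_i\gamma_k(\xi)c_i^*=-k\,\gamma_{k+1}(\xi),\qquad
\sum_ic_i^*\gamma_k(\xi)c_i=-(n+1-k)\gamma_{k-1}(\xi),
\]
on $\Lambda^kH$ (for $k<n$) and on $\Lambda^{k-2}H$ (for $k>1$), respectively. Each left side is a product of a row, a diagonal matrix and a column. The row and column have norms $\sqrt{k+1}$ and $\sqrt k$ in the first case, and $\sqrt{n+1-k}$ and $\sqrt{n+2-k}$ in the second. Hence
\[
\|X\|_{k+1}^2\le\frac{k+1}{k}\|X\|_k^2,\qquad
\|X\|_{k-1}^2\le\frac{n+2-k}{n+1-k}\|X\|_k^2 .
\]
Iteration gives $\|X\|_l^2\le d(k,l)\|X\|_k^2$, which proves the upper bound.

For the lower bound, fix $l$ and regard the $\gamma_l(e_i)$ as scalar matrices in the basis $(e_A)$. Put $Z=\sum_i\gamma_l(e_i)\otimes e_i$, a matrix over $H$. The operator $\gamma_k(Z)$ acts on $\Lambda^{l-1}H\otimes\Lambda^{k-1}H$ by
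\[
e_A\otimes e_B\mapsto\sum_{i\notin A\cup B}\pm\,e_{A\cup\{i\}}\otimes e_{B\cup\{i\}} .
\]
Its matrix has at most $n+1-\max(k,l)$ non-zero entries in each column and at most $\min(k,l)$ in each row. By the Schur test,
\[
\|Z\|_k^2\le\min(k,l)\,(n+1-\max(k,l)).
\]
For $k=l$, it sends $\sum_{|A|=l-1}e_A\otimes e_A$ to $l\sum_{|A|=l}e_A\otimes e_A$. Hence
\[
\|Z\|_l^2\ge l^2\binom nl\Big/\binom n{l-1}=l(n+1-l)\ge d(k,l)\|Z\|_k^2
\]
for all $k$ simultaneously, as required.
\end{proof}

The matrix $Z$ is very large. The following construction isolates one summand of $T^*(H)$ with a matrix having fewer than $2n$ entries.

\begin{lemma}\label{isolate}
Let $\dim H=n<\infty$, let $1\le h\le n$ and put $l=n+1-h$. There is an $h\times\lceil n/h\rceil$ matrix $X$ over $H$ such that $\|X\|_l>\|X\|_k$ for all $k\ne l$.
\end{lemma}

\begin{proof}
Let $D$ be the column with entries $e_1,\dots,e_h$. Let $Y=[y_{pq}]$ be an $h\times(\lceil n/h\rceil-1)$ matrix in which each of $e_{h+1},\dots,e_n$ occurs once and all other entries are zero. For $t\ge0$ put $X_t=(D\ \ \sqrt t\,Y)$. Identify vectors with their creation operators. Then $\|X_t\|_k^2$ is the largest eigenvalue of $DD^*+tYY^*$ on $(\Lambda^kH)^h$.

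Let $H_0$ be the span of $e_{h+1},\dots,e_n$, which has dimension $l-1$. The operator $D^*D=\sum_{p\le h}c_p^*c_p$ has largest eigenvalue $h$, with eigenspace $\Lambda H_0$. Hence the $h$-eigenspace of $DD^*$ in $(\Lambda^kH)^h$ consists of the vectors
\[
\zeta=h^{-1/2}(e_p\wedge\omega)_{p=1}^h,\qquad\omega\in\Lambda^{k-1}H_0,
\]
and $\|\zeta\|=\|\omega\|$. This space is zero for $k>l$, so $\|X_0\|_k^2<h$ for such $k$.

Let $k\le l$. Each $c(y_{pq})^*$ anticommutes with $c_p$, and the spaces $e_p\wedge\Lambda H_0$ ($p\le h$) are mutually orthogonal. Therefore
\[
\|Y^*\zeta\|^2=\frac1h\sum_{p,q}\|c(y_{pq})^*\omega\|^2=\frac{k-1}{h}\|\zeta\|^2 .
\]
So $YY^*$ compresses to the scalar $(k-1)/h$ on the top eigenspace of $DD^*$. First order perturbation theory for Hermitian matrices now gives
\[
\|X_t\|_k^2=h+\frac{k-1}{h}\,t+o(t)\qquad(t\downarrow0,\ k\le l).
\]
Thus $X=X_t$ has the required property for small $t>0$.
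\end{proof}

Now let $H$ be infinite dimensional. We recover the classification of \cite{NRR,BTH} in a form suited to our purpose. Suppose $K\subset K'$ are subspaces of dimensions $d$ and $d+1$, and let $e\in K'$ be a unit vector orthogonal to $K$. Then
\[
\Lambda^kK'=\Lambda^kK\oplus(\Lambda^{k-1}K\wedge e).
\]
So the representation $\gamma_k$ of $K'$ restricts to the representation $\gamma_k\oplus\gamma_{k-1}$ of $K$, where indices outside $\{1,\dots,d\}$ are omitted. Any two finite dimensional subspaces lie in a third, so the type $S_d$ of $\pi|_K$ depends only on $d=\dim K$.

With $\IN=\{1,2,\dots\}$, put
\[
\Sigma=\{(k,d+1-k):d\in\IN,\ k\in S_d\}\subseteq\IN^2 .
\]
The restriction rule says that $(i,j)\in\Sigma$ if and only if $(i+1,j)\in\Sigma$ or $(i,j+1)\in\Sigma$. Hence $\Sigma$ is a lower set, and each of its points begins an infinite increasing path in $\Sigma$. If both coordinates are unbounded along some such path, then $\Sigma=\IN^2$. Otherwise each point of $\Sigma$ lies in a whole row or column of $\Sigma$. In either case
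\[
\Sigma=\{(i,j):i\le a\text{ or }j\le b\},
\]
where $a,b$ are non-negative integers, not both zero, or $a=b=\infty$. We call $(a,b)$ the \emph{type} of $\pi$. For example, $\gamma_k$ has type $(k,0)$.

\begin{proposition}\label{infiniteH}
Let $H$ be infinite dimensional and let $\pi,\rho$ have types $(a,b)$, $(a',b')$. Then
\[
c(\pi,\rho)^2=\max\{1,\ a'/a,\ b'/b\},
\]
where $0/0=\infty/\infty=1$ and $t/0=\infty$ for $t>0$.
\end{proposition}

\begin{proof}
The constant $c(\pi,\rho)$ is the supremum of the constants for the restrictions to finite dimensional subspaces. Let $\Sigma,\Sigma'$ be the sets associated with $\pi,\rho$. By Proposition~\ref{finiteH}, $c(\pi,\rho)^2$ is the supremum over $(i',j')\in\Sigma'$ of
\[
\min\{\max(i'/i,\,j'/j):(i,j)\in\Sigma,\ i+j=i'+j'\}.
\]
This minimum is $1$ if $(i',j')\in\Sigma$, and is $\min(i'/a,j'/b)$ otherwise. Since $i'\le a'$ or $j'\le b'$, the upper bound follows. If $a'>a$, fix any integer $i'$ with $a<i'\le a'$ and let $j'\to\infty$, obtaining $c(\pi,\rho)^2\ge a'/a$. The case $b'>b$ is symmetric.
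\end{proof}

\begin{proposition}\label{levelH}
Let $H$ be a non-zero Hilbert space and let $r\ge2$.
\begin{enumerate}[(a)]
\item If $\dim H\le r$ and $\|\rho(X)\|\le\|\pi(X)\|$ for all $X\in M_r(H)$, then $c(\pi,\rho)=1$.
\item If $\dim H>r$, then there are $\pi,\rho$ with $\|\rho(X)\|=\|\pi(X)\|$ for all $X\in M_r(H)$ and $c(\pi,\rho)>1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $l$ belong to the type of $\rho$. The matrix supplied by Lemma~\ref{isolate} lies in $M_r(H)$, so $l$ must belong to the type of $\pi$.

(b) Suppose $r<\dim H<\infty$, and let $X=[x_{pq}]\in M_r(H)$. Choose a unit vector $v\in\IC^r$ such that the vectors $y_p=\sum_qv_qx_{pq}$ satisfy $\sum_p\|y_p\|^2=\|X\|_1^2$. Choose a unit vector $\eta\in H$ orthogonal to $y_1,\dots,y_r$. Then $\gamma_2(X)$ sends the unit vector $(v_q\eta)_q$ to $(y_p\wedge\eta)_p$, which has norm $\|X\|_1$. Thus $\|X\|_1\le\|X\|_2$. Take $\pi=\gamma_2$ and $\rho=\gamma_1\oplus\gamma_2$, and apply Proposition~\ref{finiteH}.

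If $H$ is infinite dimensional, take $\pi=\gamma_k$ and $\rho=\gamma_{k+1}$ with $k=r^2$. The entries of any $X\in M_r(H)$ lie in a subspace of dimension $k$, on which both maps have type $\{1,\dots,k\}$. So $\|\pi(X)\|=\|\rho(X)\|$, while $c(\pi,\rho)^2=(k+1)/k$.
\end{proof}

\subsection*{Spin factors}

A spin factor of odd or infinite dimension has simple universal TRO \cite[\S5]{BFT}, so $c(\pi,\rho)=1$ for all $\pi,\rho$.

For finite dimension $2m$, with $m\ge2$, take $\dim H=m$. Let $U\subset\B(\Lambda H)$ be the span of the anticommuting symmetries
\[
s_{2j-1}=c_j+c_j^*,\qquad s_{2j}=i(c_j-c_j^*)\qquad(1\le j\le m).
\]
The space $s_1U$ is spanned by $1$ and the spin system $\{is_1s_j:j\ge2\}$, so $U$ is a spin factor of dimension $2m$. Let $\Lambda^+$ and $\Lambda^-$ be the even and odd parts of $\Lambda H$. The TRO generated by $U$ is the odd part of the Clifford algebra,
\[
\B(\Lambda^+,\Lambda^-)\oplus\B(\Lambda^-,\Lambda^+).
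\]
It has the same dimension as $T^*(U)\cong M_{2^{m-1}}\oplus M_{2^{m-1}}$ \cite[\S5]{BFT}, and so is universal.

Write $\gamma_\pm(x)=x|_{\Lambda^\pm}$ and $\|X\|_\pm=\|\gamma_\pm(X)\|$. Each $\pi$ has a \emph{type} $S\subseteq\{+,-\}$, defined as before, with $\|\pi(X)\|=\max_{\epsilon\in S}\|X\|_\epsilon$. A symmetry $u\in U$ interchanges $\Lambda^+$ and $\Lambda^-$ and satisfies $uUu=U$. Hence the entrywise map $X\mapsto uXu$ interchanges the two norms.

The constant in (a) below is that of the transpose map studied by Le Merdy, Ricard and Roydor \cite[\S7]{LRR}. We include a proof.

\begin{proposition}\label{spin}
Let $U$ be the spin factor of dimension $2m$.
\begin{enumerate}[(a)]
\item $c(\gamma_+,\gamma_-)=c(\gamma_-,\gamma_+)=m/(m-1)$.
\item If $m>r^2$, then $\|X\|_+=\|X\|_-$ for all $X\in M_r(U)$.
\item If $m\le r^2$, then neither of these norms dominates the other on $M_r(U)$.
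\end{enumerate}
\end{proposition}

\begin{proof}
(a) For $x\in U$ we have $\sum_js_jxs_j=(2-2m)x$. This gives $(2m-2)\|X\|_\pm\le2m\|X\|_\mp$.

Conversely, let $Z=\sum_j\overline{\gamma_+(s_j)}\otimes s_j$, where the bar denotes entrywise conjugation in the basis $(e_A)$. Then $\gamma_\pm(Z)$ is the restriction of $\sum_ju_j$ to $\Lambda^+\otimes\Lambda^\pm$, where $u_j=\bar s_j\otimes s_j$. Each $u_j$ sends $\sum_{|A|\text{ even}}e_A\otimes e_A$ to $\sum_{|A|\text{ odd}}e_A\otimes e_A$, so $\|Z\|_+=2m$.

The $u_j$ are commuting symmetries. Their product is $\Gamma\otimes\Gamma$, where $\Gamma=\pm1$ on $\Lambda^\pm$, because $s_1\cdots s_{2m}$ is a unimodular multiple of $\Gamma$. On the $(-1)$-eigenspace of $\Gamma\otimes\Gamma$, the $2m$ joint eigenvalues of the $u_j$ have product $-1$, so they cannot all be equal. Therefore $\|Z\|_-\le2m-2$.

(b) The real and imaginary parts of the entries of $X$ span a subspace of dimension at most $2r^2<2m$ in the real Euclidean space with orthonormal basis $(s_j)$. A unit vector $u$ orthogonal to this subspace is a symmetry with $uXu=-X$. Hence $\|X\|_+=\|X\|_-$.

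(c) Apply Lemma~\ref{isolate} with $n=m$ and $h=\min(r,m)$. Since $\lceil m/h\rceil\le r$, the resulting matrix $X$ gives $c(X)\in M_r(U)$. We have
\[
\|c(X)\|_+=\max_{k\text{ odd}}\|X\|_k,\qquad
\|c(X)\|_-=\max_{k\text{ even}}\|X\|_k,
\]
and these numbers differ. Conjugation by a symmetry of $U$ reverses the strict inequality.
\end{proof}

\subsection*{Rectangular factors}

The following is well known.

\begin{lemma}\label{transpose}
Let $H,K$ have dimensions $p,q\ge2$. A transposition $\B(K,H)\to\B(H,K)$ is not $2$-contractive. Its completely bounded norm is $\sqrt{pq}$, which is infinite if $p$ or $q$ is infinite.
\end{lemma}

\begin{proof}
The column with entries $e_{11},e_{12}$ has norm $1$, and the column with entries $e_{11},e_{21}$ has norm $\sqrt2$. For finite $p,q$, the formula $x^t=\sum_{i,j}e_{ji}xe_{ji}$ gives the upper bound $\sqrt{pq}$. It is attained at $\sum_{i,j}e_{ji}\otimes e_{ij}$, which has norm $1$ and image $\sum_{i,j}e_{ji}\otimes e_{ji}$. The infinite case follows by restriction to finite corners.
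\end{proof}

\section{Operator space structures}\label{structures}

We begin with the classification. It depends only on \S\ref{dilations}, and its first part applies to all ideals of the universal TRO.

\begin{theorem}\label{bijection}
Let $E$ be any \JCs-triple.
\begin{enumerate}[(a)]
\item For ideals $\I,\J$ of $T^*(E)$, we have $\I\subseteq\J$ if and only if $\|\pi_\J(X)\|\le\|\pi_\I(X)\|$ for all matrices $X$ over $E$.
\item The map $\I\mapsto E_\I$ is a bijection from the operator space ideals of $T^*(E)$ onto the $JC$-operator space structures of $E$. The identity map $E_\I\to E_\J$ is completely contractive if and only if $\I\subseteq\J$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\I\subseteq\J$, the inequality holds because $T^*(E)/\I\to T^*(E)/\J$ is completely contractive.

Conversely, the inequality makes
\begin{equation}\label{comparison}
\theta\colon\pi_\I(E)\to T^*(E)/\J,\qquad\theta(\pi_\I(x))=\pi_\J(x),
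\end{equation}
a well defined, completely contractive triple homomorphism. Its domain is a \JCs-subtriple generating $T^*(E)/\I$. By Theorem~\ref{extension} it extends to a TRO homomorphism $\hat\theta$ on $T^*(E)/\I$. The TRO homomorphisms $t\mapsto\hat\theta(t+\I)$ and $t\mapsto t+\J$ agree on $\alpha_E(E)$, and hence on $T^*(E)$. Therefore $\I\subseteq\J$.

Part (b) follows from (a), since every $JC$-operator space structure is some $E_\I$.
\end{proof}

Let $j\colon E\to I(E)$ be the injective envelope of a $JC$-operator space, with $I(E)$ realised as a TRO. Hamana's triple envelope \cite{Ham} is $\mathcal T(E)=\TRO(j(E))$. The \v{S}ilov boundary of $E$ in $\TRO(E)$ is the kernel of the canonical map $\TRO(E)\to\mathcal T(E)$.

\begin{corollary}\label{envelope}
Let $E$ and $F$ be \JCs-subtriples of $C^*$-algebras.
\begin{enumerate}[(a)]
\item Every complete isometry of $E$ onto $F$ extends to a TRO isomorphism of $\TRO(E)$ onto $\TRO(F)$.
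\item The map $j$ extends to a TRO isomorphism of $\TRO(E)$ onto $\mathcal T(E)$. Thus the \v{S}ilov boundary of $E$ is zero, and $E$ and $\TRO(E)$ have the same injective envelope.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), apply Theorem~\ref{extension} to the isometry and its inverse, both of which are triple homomorphisms. By \cite[Theorem 6.5(a)]{BFT}, $j$ is a triple homomorphism, so (a) applies with $F=j(E)$. The last assertion follows from $j(E)\subseteq\mathcal T(E)\subseteq I(E)$.
\end{proof}

We turn to triple homomorphisms that are not assumed to be completely contractive. Let $\theta$ be a non-zero triple homomorphism from a $JC$-operator space $E$ into a TRO. For each irreducible TRO homomorphism $\sigma$ on $\TRO(\theta(E))$, Proposition~\ref{support} associates with $\sigma\circ\theta$ a factor $C_\sigma\subseteq E^{**}$ and an irreducible triple homomorphism $\theta_\sigma$ on $C_\sigma$. Let $\iota_\sigma$ be the inclusion of $C_\sigma$ in $\TRO(E)^{**}$.

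\begin{theorem}\label{formula}
In this notation, $\|\theta_n\|=\sup_\sigma\|(\theta_\sigma)_n\|$ for every $n$, and
\[
\|\theta\|_{cb}=\sup_\sigma\|\theta_\sigma\|_{cb}.
\]
For each $\sigma$ we have $\|\theta_\sigma\|_{cb}=1$ unless one of the following holds.
\begin{enumerate}[(a)]
\item $C_\sigma$ is a Hilbert space. Then $\|\theta_\sigma\|_{cb}=c(\iota_\sigma,\theta_\sigma)$ is given by Proposition~\ref{finiteH} or Proposition~\ref{infiniteH}.
\item $C_\sigma$ is a spin factor of finite dimension $2m$, and the types of $\iota_\sigma$ and $\theta_\sigma$ are $\{+\}$ and $\{-\}$ in some order. Then $\|\theta_\sigma\|_{cb}=m/(m-1)$.
\item Up to complete isometry, $\theta_\sigma$ is a transposition $\B(K,H)\to\B(H,K)$, where $H,K$ have dimensions $p,q\ge2$. Then $\|\theta_\sigma\|_{cb}=\sqrt{pq}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The norm equalities follow from \eqref{irreps} and Proposition~\ref{support}.

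If $C_\sigma$ is a spin factor of odd or infinite dimension, then $\theta_\sigma$ is completely isometric. If it is a spin factor of finite even dimension, the type of the irreducible map $\theta_\sigma$ is a singleton. So $\theta_\sigma$ is completely contractive unless (b) holds, and Proposition~\ref{spin}(a) gives the norm in that case.

If $C_\sigma$ is neither a Hilbert space nor a spin factor, apply Proposition~\ref{dichotomy} and Lemma~\ref{transpose}.
\end{proof}

We can now determine the matrix size at which Theorem~\ref{bijection} is already visible.

\begin{theorem}\label{level}
The following are equivalent for a \JCs-triple $E$ and an integer $r\ge2$.
\begin{enumerate}[(a)]
\item Ideals $\I,\J$ of $T^*(E)$ satisfy $\I\subseteq\J$ whenever $\|\pi_\J(X)\|\le\|\pi_\I(X)\|$ for all $X\in M_r(E)$.
\item Ideals $\I,\J$ of $T^*(E)$ are equal whenever $\|\pi_\J(X)\|=\|\pi_\I(X)\|$ for all $X\in M_r(E)$.
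\item No quotient of $E$ is a Hilbert space of dimension greater than $r$ (finite or infinite), or a spin factor of finite even dimension greater than $2r^2$.
\end{enumerate}
When these conditions hold, every $r$-contractive triple homomorphism from a concrete realisation of $E$ into a TRO extends to a TRO homomorphism.
\end{theorem}

\begin{proof}
Assume (c), and let $\theta$ be a non-zero $r$-contractive triple homomorphism on a concrete realisation $F$ of a quotient of $E$. By Theorem~\ref{formula}, each $\theta_\sigma$ is $r$-contractive. Lemma~\ref{transpose} excludes case (c) of that theorem.

In its cases (a) and (b), the factor $C_\sigma$ is reflexive, so it is a quotient of $F$ and hence of $E$. Thus it is a Hilbert space of dimension at most $r$, or a spin factor of dimension $2m$ with $m\le r^2$. In the first case $\theta_\sigma$ is completely contractive by Proposition~\ref{levelH}(a). The second case is excluded by Proposition~\ref{spin}(c).

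Therefore $\theta$ is completely contractive, and Theorem~\ref{extension} gives the final assertion. Taking $\theta$ as in \eqref{comparison} and using Theorem~\ref{bijection} proves (a).

Clearly (a) implies (b). Suppose (c) fails, and let $\chi\colon E\to C$ be a surjective triple homomorphism onto one of the excluded factors. By Proposition~\ref{levelH}(b), or by Proposition~\ref{spin}(a),(b), there are triple homomorphisms $\pi,\rho$ on $C$ which induce the same norm on $M_r(C)$ and satisfy $c(\pi,\rho)>1$. Let $\I,\J$ be the kernels of the TRO homomorphisms on $T^*(E)$ induced by $\pi\circ\chi$ and $\rho\circ\chi$. These ideals give the same seminorm on $M_r(E)$. They are distinct because $c(\pi_\I,\pi_\J)>1$, so (b) fails.
\end{proof}

Finally we find the optimal constant. Define $\kappa(E)\in[1,\infty]$ to be the infimum of the numbers in the following table, taken over all quotients of $E$ of the listed forms. We put $\kappa(E)=\infty$ if there are no such quotients.
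\[
\begin{array}{l|c}
\text{Hilbert space of finite dimension }n\ge2&\sqrt{n/(n-1)}\\
\text{infinite dimensional Hilbert space}&1\\
\text{spin factor of finite dimension }2m&m/(m-1)\\
M_{p,q}(\IC),\quad 2\le p\le q<\infty&\sqrt{pq}
\end{array}
\]

\begin{theorem}\label{gap}
For every non-zero \JCs-triple $E$,
\[
\inf\{c(\pi_\I,\pi_\J):\I,\J\text{ ideals of }T^*(E),\ \I\not\subseteq\J\}=\kappa(E).
\]
Moreover, every triple homomorphism $\theta$ from a concrete realisation of $E$ into a TRO with $\|\theta\|_{cb}<\kappa(E)$ extends to a TRO homomorphism.
\end{theorem}

\begin{proof}
Let $\theta$ be a triple homomorphism on a concrete realisation of a quotient of $E$, with $1<\|\theta\|_{cb}<\infty$. By Theorem~\ref{formula}, some $\sigma$ satisfies $1<\|\theta_\sigma\|_{cb}\le\|\theta\|_{cb}$. Then $C_\sigma$ has one of the forms in the table, and it is a quotient of $E$ by Proposition~\ref{support}.

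In each case $\|\theta_\sigma\|_{cb}$ is at least the tabulated number. For a Hilbert space of finite dimension $n$, this is because $d(k,l)\ge n/(n-1)$ whenever $k\ne l$. The other cases are immediate. Thus $\|\theta\|_{cb}\ge\kappa(E)$.

With Theorem~\ref{extension}, this proves the second assertion. If $\I\not\subseteq\J$ and $c(\pi_\I,\pi_\J)<\infty$, then the map \eqref{comparison} is well defined, and by Theorem~\ref{bijection} it is not completely contractive. Hence the infimum is at least $\kappa(E)$.

For the reverse inequality, consider on the four kinds of quotient, respectively, the pairs $(\pi,\rho)$ given by
\[
(\gamma_{n-1},\gamma_n),\qquad(\gamma_k,\gamma_{k+1}),\qquad
(\gamma_+,\gamma_-),\qquad(\mathrm{id},\ x\mapsto x^t).
\]
Each has $c(\pi,\rho)>1$. The constant equals the tabulated number, except in the second case, where it tends to $1$ as $k\to\infty$. Composing with the quotient map, as in the proof of Theorem~\ref{level}, gives ideals $\I\not\subseteq\J$ with $c(\pi_\I,\pi_\J)=c(\pi,\rho)$.
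\end{proof}

\begin{remark}
The equivalence in Theorem~\ref{level} and the equality in Theorem~\ref{gap} concern all ideals of $T^*(E)$. When $E$ is itself one of the factors in the table, the ideals showing sharpness are operator space ideals. In particular, the least $r$ for which $M_r(E)$ distinguishes all $JC$-operator space structures on $E$ is
\begin{enumerate}[(i)]
\item exactly $n$, if $E$ is a Hilbert space of finite dimension $n\geq2$;
\item exactly $\lceil\sqrt m\,\rceil$, if $E$ is a spin factor of finite dimension $2m$.
\end{enumerate}
No finite $r$ suffices for an infinite dimensional Hilbert space. For every universally reversible \JCs-triple, the characterisation in \cite{BTU} shows that Theorem~\ref{level} applies with $r=2$ and that $\kappa(E)\ge\sqrt2$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Arv} W. Arveson, \emph{The noncommutative Choquet boundary II: hyperrigidity}, Israel J. Math. \textbf{184} (2011), 349--385.

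\bibitem{BLM} D. P. Blecher and C. Le Merdy, \emph{Operator algebras and their modules: an operator space approach}, Oxford University Press, 2004.

\bibitem{BFT} L. J. Bunce, B. Feely and R. M. Timoney, \emph{Operator space structure of $JC^*$-triples and TROs, I}, Math. Z. \textbf{270} (2012), 961--982; arXiv:1007.1085.

\bibitem{BTH} L. J. Bunce and R. M. Timoney, \emph{On the operator space structure of Hilbert spaces}, Bull. Lond. Math. Soc. \textbf{43} (2011), 1205--1218.

\bibitem{BTU} L. J. Bunce and R. M. Timoney, \emph{Universally reversible $JC^*$-triples and operator spaces}, J. Lond. Math. Soc. \textbf{88} (2013), 271--293; arXiv:1209.6067. Numbering follows the arXiv version.

\bibitem{FHL} A. H. Fuller, M. Hartz and M. Lupini, \emph{Boundary representations of operator spaces, and compact rectangular matrix convex sets}, J. Operator Theory \textbf{79} (2018), 139--172; arXiv:1610.05828.

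\bibitem{Ham} M. Hamana, \emph{Triple envelopes and \v{S}ilov boundaries of operator spaces}, Math. J. Toyama Univ. \textbf{22} (1999), 77--93.

\bibitem{HO} H. Hanche-Olsen, \emph{On the structure and tensor products of $JC$-algebras}, Canad. J. Math. \textbf{35} (1983), 1059--1074.

\bibitem{LRR} C. Le Merdy, \'E. Ricard and J. Roydor, \emph{Completely $1$-complemented subspaces of Schatten spaces}, Trans. Amer. Math. Soc. \textbf{361} (2009), 849--887; arXiv:0803.4408.

\bibitem{NRR} M. Neal, \'E. Ricard and B. Russo, \emph{Classification of contractively complemented Hilbertian operator spaces}, J. Funct. Anal. \textbf{237} (2006), 589--616.

\bibitem{NR1} M. Neal and B. Russo, \emph{Contractive projections and operator spaces}, Trans. Amer. Math. Soc. \textbf{355} (2003), 2223--2262.

\bibitem{NR2} M. Neal and B. Russo, \emph{Representation of contractively complemented Hilbertian operator spaces on the Fock space}, Proc. Amer. Math. Soc. \textbf{134} (2006), 475--485.

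\bibitem{Paulsen} V. Paulsen, \emph{Completely bounded maps and operator algebras}, Cambridge University Press, 2002.

\end{thebibliography}

\end{document}
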